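\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\iEnd}{\underline{\operatorname{End}}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Ve}{\mathrm{Vec}}
\newcommand{\md}{\text{-mod}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\qn}[1]{\langle #1\rangle}

\begin{document}

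\title[Module categories and higher Verlinde categories]{Module categories over
representations of $SL_q(2)$ and over higher Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify exact module categories over the higher Verlinde categories of
quantum $SL(2)$, for all roots of unity and in all characteristics. Using this,
we describe the finite module categories, semisimple or not, over the category
of representations of quantum $SL(2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge 0$ and let
$q\in k^\times$. For $k=\mathbb C$ and $q$ not a root of unity, Etingof and
Ostrik \cite{EO} described the semisimple module categories over representations
of $SL_q(2)$ by graphs with bilinear forms satisfying the ``main equation''. At a
root of unity the same equation governs the module categories over the fusion
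category of $SL_q(2)$, and it leads to the ADET diagrams of the quantum McKay
correspondence \cite{Oc},\cite{KO}. Ostrik \cite{O} then treated arbitrary $k$
and $q$: the semisimple module categories over representations of $SL_q(2)$ are
the solutions whose graph has no ADET component. In all these results the module
category is semisimple.

For $p>0$ the fusion category is only the first of the {\em higher Verlinde
categories} $\Ver_h(q)$, $h=\ell p^{n-1}$, where $\ell$ is the order of $q^2$
(and $\ell=p$ if $q=\pm1$). They were constructed in \cite{BEO},\cite{C} for
$q=1$ and in \cite{STWZ},\cite{D} in general. Every finite symmetric tensor
category in characteristic $p$ fibers over some $\Ver_{p^n}=\Ver_{p^n}(1)$, see
\cite{CF}. For $n\ge 2$ these categories are not semisimple, and the natural
module categories over them are the exact ones \cite{EO2}. To our knowledge these
have not been classified. A classification is known for the small quantum group
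\cite{M},\cite{NSS}, but it relies on a fiber functor to vector spaces, which is
not available here.

In this paper we remove the semisimplicity assumption. Our main result, Theorem
\ref{main}, lists the indecomposable exact module categories over $\Ver_h(q)$ for
all $p$, $q$ and $n$. The same list is the only obstruction for $SL_q(2)$ itself.
Namely, by Theorem \ref{rep}, the actions of representations of $SL_q(2)$ on an
arbitrary finite abelian category are the solutions of the main equation which
contain no member of the list. For semisimple categories this is the main theorem
of \cite{EO} and \cite{O}.

The list is not the ADET list with Coxeter number $h$, although $\Ver_h(q)$ lifts
to a fusion category in characteristic zero. In characteristic $3$ the diagram
$E_7$ is missing. In characteristic $2$ type $D$ is missing whenever $4$ divides
$h$, and in place of $E_6$ there is a non-semisimple module category of type
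$F_4$. For $\Ver_{p^n}$ there are no exceptional cases, and we obtain a
Wedderburn theorem: a simple algebra in $\Ver_{p^n}$ is a matrix algebra over
$\be$ or over the Clifford algebra with one odd generator.

The difficulty is that the standard object no longer acts on the Grothendieck
group by a symmetric matrix, so the classification of graphs of norm less than
$2$ does not apply. Instead we apply the reflection functors of \cite{BGP} to a
pair of simple objects. Reflection functors over fusion categories were used by
Elias and Heng \cite{EH}. A closely related recursion, due to Dyckerhoff,
Kapranov and Schechtman, was used by Coulembier and Etingof \cite{CE} to study
objects of dimension less than $2$ in finite tensor categories. We also use the
theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} that simple algebras are
exact.

\section{Main equation}

\subsection{Quantum $SL(2)$}\label{sl2}
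Put $\delta=-q-q^{-1}$. Let $\tilde\cC_q$ be the category of finite dimensional
comodules over $SL_q(2)$, let $V$ be the standard comodule, and let
$\cT_q\subset\tilde\cC_q$ be the category of tilting modules, with indecomposable
objects $T(j)$, $j\ge0$. We often omit the sign $\otimes$. The Chebyshev
polynomials are defined by $U_{-1}=0$, $U_0=1$, $U_{j+1}(y)=yU_j(y)-U_{j-1}(y)$.
We recall two facts, see \cite[Theorem 2.4 and Proposition 2.7]{O}.

(T1) $\cT_q$ is the universal $k$-linear Karoubian monoidal category with an
object $V$ and morphisms $\alpha:\be\to VV$, $\beta:VV\to\be$ which make $V$
self-dual and satisfy $\beta\alpha=\delta$.

(T2) The functor $K^b(\cT_q)\to D^b(\tilde\cC_q)$ is a monoidal equivalence.

If $q$ is not a root of unity, or if $q=\pm1$ and $p=0$, then
$\tilde\cC_q=\cT_q$ is semisimple. We exclude these cases everywhere except in
Theorem \ref{rep}. Let $\ell$ be the order of $q^2$ if $q\neq\pm1$, and let
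$\ell=p$ otherwise. Put $h_0=1$ and $h_n=\ell p^{n-1}$ for $n\geq 1$; if $p=0$,
only $h_0$ and $h_1=\ell$ are defined. The Steinberg module $St_n=T(h_n-1)$ has
class $U_{h_n-1}([V])$ in the split Grothendieck ring of $\cT_q$. With $V_{-1}=0$
and $V_j=T(j)$ for $0\le j\le \ell-1$ we have
\begin{equation}\label{cg}
VV_j\cong V_{j-1}\oplus V_{j+1}\quad(0\le j\le\ell-2),\qquad
VV_{\ell-1}\cong T(\ell).
\end{equation}

(T3) For any $X\in\tilde\cC_q$ the module $St_n\otimes X$ is tilting for some
$n$.

For $p=0$ this holds because $St_1$ is projective. For $p>0$ it holds for all
large $n$, by \cite[Lemma 3.3]{BEO} in the case of $SL(2)$. The quantum case
follows. Indeed, extensions of tilting modules split, so we may assume that $X$
is simple, $X=V_a\otimes Y^{Fr}$. Then
$St_n\otimes X=(V_{\ell-1}\otimes V_a)\otimes(St\otimes Y)^{Fr}$, where $St$ is
the Steinberg module of $SL(2)$ of dimension $p^{n-1}$. The first factor is a sum
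of modules $T(c)$ with $\ell-1\le c\le 2\ell-2$, and
$T(c)\otimes T(b)^{Fr}=T(c+\ell b)$ by Donkin's formula, see \cite[\S1.2]{D}.

\subsection{Verlinde categories}\label{ver}
Fix $n\ge1$ and put
$$h=h_n,\qquad\theta=\pi/h,\qquad \qn j=\frac{\sin j\theta}{\sin\theta},\qquad
x=\qn2=2\cos\theta.$$
Let $\cI_n\subset\cT_q$ be the tensor ideal generated by $St_n$. The category
$\cC=\Ver_h(q)$ is the abelian envelope of $\cT_q/\cI_n$. We need the following
properties, see \cite[\S4]{BEO} for $q=1$ and \cite[\S3]{D} in general.

(V1) $\cC$ is a finite braided tensor category which contains $\cT_q/\cI_n$ as a
full monoidal subcategory, and $\FP V=x$. Its indecomposable projective objects
are the $T(j)$ with $h_{n-1}-1\le j\le h-2$. The projective object
$\Sigma=St_{n-1}$ is simple.

(V2) If $n=1$, then $\cC$ is semisimple with simple objects
$V_0,\dots,V_{\ell-2}$, and $V_{\ell-2}V_j\cong V_{\ell-2-j}$.

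(V3) Let $n\ge2$, $m=p^{n-1}$ and $\sigma=q^{\ell^2}=\pm1$. Then
$\cD=\Ver_m(\sigma)$ is a tensor subcategory of $\cC$. The objects $V_a\otimes S$,
where $0\le a\le\ell-1$ and $S\in\cD$ is simple, are the simple objects of $\cC$,
without repetitions. If $W$ is the standard object of $\cD$ (so $W=0$ for $m=2$),
then $\FP W=2\cos\ell\theta$ and
\begin{equation}\label{frob}
[VV_{\ell-1}]=2[V_{\ell-2}]+[W]\quad\text{in }\Gr(\cC).
\end{equation}

By (V3), for $n\ge2$ all invertible objects of $\cC$ lie in $\Ver_p(\sigma)$. So
there are no nontrivial ones if $p=2$. If $p$ is odd there is exactly one, which
we denote by $\chi$. For $n=1$ and odd $\ell$ we put $\chi=V_{\ell-2}$. In both
cases (V2) and (V3) show that $\chi S\not\cong S$ for every simple $S\in\cC$.

The associativity constraint on $\chi\chi\chi$ is a sign, equal to the value of
the loop $\be\to\chi\chi\to\be$ formed by a self-duality of $\chi$. The loop of
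$V_j$ is the trace $U_j(\delta)$ of a Jones--Wenzl projector. So the sign is
$U_{p-2}(-2\sigma)$ in the first case and $U_{\ell-2}(\delta)$ in the second.
Both are equal to $q^{\ell^2}$, which is $1$ if and only if
\begin{equation}\label{sign}
\text{the order of $q$ is not congruent to $2$ modulo $4$.}
\end{equation}
Hence $\be\oplus\chi$ has an algebra structure with nonzero product
$\chi\chi\to\be$ if and only if \eqref{sign} holds. This algebra is simple and
unique up to isomorphism. We denote it by $\BA$.

\subsection{Module categories}
All module categories will be nonzero finite $k$-linear abelian categories, with
an action which is exact in each variable. In particular $XM\ne0$ if $X\neq 0$
and $M\ne0$. A module category $\cM$ over a finite tensor category $\cE$ is
equivalent to the category $\cE_B$ of right modules over an algebra $B\in\cE$. It
is called {\em exact} if $PM$ is projective for all projective $P\in\cE$ and all
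$M\in\cM$.

We use the following facts from \cite{EO2} and \cite[Chapter 7]{EGNO}. An exact
module category is a direct sum of indecomposable ones, and its projective
objects are injective. If $\cM$ is exact and indecomposable, then the internal
$\iHom$ is biexact and does not vanish on a pair of nonzero objects, and
$\cM\simeq\cE_{\iEnd(N)}$ for any $N\ne0$. Thus for a fixed $N\neq 0$ the
function $d(M)=\FP\iHom(N,M)$ is additive on exact sequences, is positive on
nonzero objects, and satisfies
$$d(XM)=\FP(X)\,d(M).$$
We call $d$, or any positive multiple of it, the {\em dimension}.

The main theorem of \cite{CSZ} says that $\cE_B$ is exact if and only if $B$ has
no nonzero nilpotent ideals. We will use it in the following form, which is also
in \cite{CSZ}.

\begin{lemma}\label{csz}
A module category over a finite tensor category has a full exact module
subcategory which is closed under subquotients and contains all simple objects.
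\end{lemma}

\begin{proof}
Take $\cE_{B/J}\subset\cE_B$, where $J$ is the largest nilpotent ideal of $B$.
\end{proof}

\subsection{Main equation}\label{eq}
Let $\cM$ be the category of finite dimensional modules over a finite dimensional
algebra $R$. Consider a $k$-linear functor $F:\cM\to\cM$ which is adjoint to
itself, with unit $\alpha:\id\to F^2$ and counit $\beta:F^2\to\id$. It is exact,
and it is given by an $R$-bimodule with a nondegenerate $R$-valued form $\beta$.
The {\em main equation} is
\begin{equation}\label{maineq}
\beta\circ\alpha=\delta.
\end{equation}
By (T1), a solution is the same thing as an action of $\cT_q$ on $\cM$, with $V$
acting by $F$. A {\em subsolution} is a nonzero full subcategory closed under
finite direct sums, subquotients and $F$.

If $\cM=\bigoplus\cM_i$, then $F$ has components $F_{ji}:\cM_i\to\cM_j$, and
$(\alpha,\beta)$ amounts to an adjunction $F_{ji}\dashv F_{ij}$ for every ordered
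pair $(i,j)$. The main equation says that for each $i$ the sum over $j$ of the
loops $\id\to F_{ij}F_{ji}\to\id$ is $\delta$. If all $\cM_i$ are equal to $\Ve$,
this is equation (3) of \cite{EO}. In this case the matrix of $F$ on $\Gr(\cM)$
is the adjacency matrix of a graph $\Gamma$. When $\Gamma$ supports exactly one
solution, we denote this solution by $\cM(\Gamma)$.

Here is a non-semisimple solution. Let $p=2$ and $\ell=3$, so that $\delta=1$.
Let $\Lambda=k[z]/z^2$ and put
$$\cM(F_4)=\cM_1\oplus\cM_2\oplus\cM_3\oplus\cM_4
=\Lambda\md\oplus\Lambda\md\oplus\Ve\oplus\Ve.$$
Let $F_{12},F_{21},F_{34},F_{43}$ be identity functors with trivial adjunctions.
Let $F_{23}$ and $F_{32}$ be induction and restriction for $k\subset\Lambda$, and
let the other components be zero. We take the standard adjunction
$F_{23}\dashv F_{32}$, and the adjunction $F_{32}\dashv F_{23}$ given by the
Frobenius form $t$ on $\Lambda$ with $t(1)=0$, $t(z)=1$. The two loops of this
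pair are $t(1)=0$ and the Casimir element $2z=0$. So \eqref{maineq} holds.

We can now state our results.

\begin{theorem}\label{main}
The indecomposable exact module categories over $\cC=\Ver_h(q)$, $h=h_n$, are the
following, and they are pairwise inequivalent.

{\em (i)} For $n=1$: the category $\cC$; the category $\cC_\BA$, if $h$ is odd
and \eqref{sign} holds; and the categories $\cM(\Gamma)$, where $\Gamma$ is a
Dynkin diagram of type $D$ or $E$ with Coxeter number $h$.

{\em (ii)} For $n\ge2$:
$$\begin{array}{ll}
\cC&\text{always};\\
\cC_\BA&\text{if $p$ is odd and \eqref{sign} holds};\\
\cM(D_{\ell+1})&\text{if $p=2$ and $h=2\ell\ge6$};\\
\cM(E_6)&\text{if $p=3$ and $h=12$};\\
\cM(E_7)&\text{if $p=2$ and $h=18$};\\
\cM(E_8)&\text{if $p\in\{2,3,5\}$ and $h=30$};\\
\cM(F_4)&\text{if $p=2$ and $h=12$}.
\end{array}$$
\end{theorem}

Part (i) is the ADET classification, which is proved in \cite{EO} for
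$k=\mathbb C$; the new statement is (ii). Both are proved in Section \ref{sol}.

\begin{theorem}\label{rep}
Let $k$ and $q$ be arbitrary. The structures of a $\tilde\cC_q$-module category
on a finite abelian category $\cM$ correspond bijectively, up to equivalence, to
the solutions of the main equation on $\cM$ which satisfy the following
equivalent conditions.

{\em (a)} No subsolution is equivalent to a category from Theorem \ref{main}, for
any $n$. (If $\tilde\cC_q$ is semisimple, this condition is empty.)

{\em (b)} The length of $F^rM$ is at least $2^r/(r+1)$ for all $r\ge0$ and
$M\ne0$.
\end{theorem}

We first determine when a solution extends to $\Ver_h(q)$. The argument is a
version for module categories of the universal property of abelian envelopes
\cite{BEO},\cite{C}.

\begin{lemma}\label{ext}
A solution of the main equation comes from an action of $\Ver_{h_n}(q)$ if and
only if $St_n$ acts by zero and $St_{n-1}$ kills no nonzero object. This action
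is then unique.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. If they hold, we have a monoidal functor
$\Phi$ from $\cT_q/\cI_n$ to the category of right exact endofunctors of $\cM$.
Let $\bar\Phi$ be the right exact functor on $\cC$ which agrees with $\Phi$ on
projective objects. The isomorphisms $\Phi(PP')\cong\Phi(P)\Phi(P')$ for
projective $P,P'$ extend uniquely, by right exactness, to an associative family
$\bar\Phi(XX')\cong\bar\Phi(X)\bar\Phi(X')$. Any action extending $\Phi$ must be
given by these data. Projective presentations give natural maps
$\bar\Phi(T)\to\Phi(T)$, $T\in\cT_q/\cI_n$, compatible with tensor products.

Tensoring with $\Sigma$ turns any short exact sequence in $\cC$ into a split
sequence of projective objects. Hence, after composing with $\Phi(\Sigma)$, the
maps $\bar\Phi(T)\to\Phi(T)$ become isomorphisms and $\bar\Phi(X)M$ becomes exact
in $X$ and in $M$. Since $\Phi(\Sigma)$ is exact and faithful, the same is true
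before composing. In particular $\bar\Phi(\be)\cong\id$, and $\bar\Phi$ is the
required action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}, assuming Theorem \ref{main}]
The composition factors of $V^{\otimes r}$ in $\tilde\cC_q$ have dimension at
most $r+1$, so any $\tilde\cC_q$-module category satisfies (b). In a category
from Theorem \ref{main} we have $d(F^rM)=x^rd(M)$ with $x<2$, so (b) implies (a).
It remains to show that a solution satisfying (a) extends uniquely to
$\tilde\cC_q$. If $\tilde\cC_q$ is semisimple this is (T1), so assume that it is
not.

Suppose that some $St_n$ kills a nonzero object, and take the least such $n$. It
is positive, since $St_0=\be$. The objects killed by $St_n$ form a Serre
subcategory, which is stable under $F$ because $St_nV\cong VSt_n$. By Lemma
\ref{ext} it is a module category over $\Ver_{h_n}(q)$. By Lemma \ref{csz} it has
a subsolution which is an indecomposable exact module category. This contradicts
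(a). So no $St_n$ kills a nonzero object.

Now we follow \cite[\S2.4]{O}. By (T2), an object $X\in\tilde\cC_q$ is
represented by a bounded complex $T^\bullet(X)$ of tilting modules, functorially
up to homotopy. By (T2) and (T3), for a suitable $n$ the complex
$St_n\otimes T^\bullet(X)$ is homotopy equivalent to a tilting module placed in
degree $0$. Hence for $M\in\cM$ and $i\ne0$ the object $H^i(T^\bullet(X)M)$ is
killed by $St_n$, and so it vanishes. Put $XM=H^0(T^\bullet(X)M)$. By the long
exact sequences this is exact in $X$ and in $M$. It is an action because the
equivalence (T2) is monoidal and tilting modules act by exact functors. Finally,
an exact action commutes with taking cohomology, so any extension is given by
this formula.
\end{proof}

\section{Solutions of the main equation}\label{sol}

\subsection{Examples}
We begin by checking that the categories in Theorem \ref{main} exist. The
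categories $\cC$ and $\cC_\BA$ are exact and indecomposable, since the algebras
$\be$ and $\BA$ are simple.

For the others we use the following observation. Suppose that the matrix of a
solution $F$ on $\Gr(\cM)$ is irreducible, is annihilated by $U_{h-1}$, and has
Frobenius--Perron eigenvalue $x$. Then $St_n$ acts by zero. Also, the
Frobenius--Perron eigenvector is a positive additive function on $\cM$, and
$St_{n-1}$ multiplies it by $\qn{h_{n-1}}>0$. So Lemma \ref{ext} applies.

\begin{proposition}\label{de}
Let $\Gamma$ be a Dynkin diagram of type $D$ or $E$ with Coxeter number $h$.
Assume that its arms have $a_1,a_2,a_3\le\ell-2$ vertices, not counting the
branch vertex. Then $\Gamma$ supports a unique solution $\cM(\Gamma)$, and it is
an exact module category over $\cC$.
\end{proposition}

\begin{proof}
As in \cite[\S3.1]{EO}, a solution on a tree is given, up to equivalence, by the
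values $y_{ij}$ of the loops, subject to $y_{ij}y_{ji}=1$ and
$\sum_jy_{ij}=\delta$. These equations determine the $y_{ij}$ successively,
starting from the leaves. Put $u_j=U_j(\delta)$; then $u_j\ne0$ for
$0\le j\le\ell-2$. Number the vertices of an arm by $0,1,\dots$, starting from
its leaf. The equations along the arm give $y_{j,j+1}=u_{j+1}/u_j$. There remains
the equation at the branch vertex,
$$\sum_{s=1}^3 U_{a_s-1}(\delta)/U_{a_s}(\delta)=\delta.$$
With $x$ in place of $\delta$ this is true in $\mathbb R$, as one sees from the
Frobenius--Perron eigenvector of $\Gamma$. After clearing denominators, it is
therefore enough to show that the minimal polynomial of $x$ over $\mathbb Z$
vanishes at $\delta$. This means that $-q$ is a root of the $2h$-th cyclotomic
polynomial or, since $h$ is even, that $q^2$ is a root of the $h$-th one. That is
true, because the order of $q^2$ is the prime to $p$ part of $h$ (and is $h$ if
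$p=0$).

The adjacency matrix of $\Gamma$ is annihilated by $U_{h-1}$, so the observation
above applies. A semisimple module category is exact.
\end{proof}

The longest arms of $D_{h/2+1},E_6,E_7,E_8$ have $h/2-2,2,3,4$ vertices, and the
Coxeter numbers are $h,12,18,30$. Let $n\ge2$, and recall that $\ell$ is either
equal to $p$ or prime to $p$. In type $D$ the assumption of Proposition \ref{de}
says that $h=2\ell$, and then $p=2$. For $h=12,18,30$ the possible pairs
$(p,\ell)$ are, respectively,
$$(2,3),(3,4);\qquad (2,9),(3,2);\qquad (2,15),(3,10),(5,6).$$
So the assumption holds precisely for the diagrams $D$ and $E$ listed in Theorem
\ref{main} (ii).

\begin{proposition}\label{f4}
If $p=2$ and $h=12$, then $\cM(F_4)$ is an indecomposable exact module category
over $\cC$.
\end{proposition}

\begin{proof}
Let $L_i$ be the simple object of $\cM_i$. In the Grothendieck group we have
$$FL_1=L_2,\quad FL_2=L_1+L_3,\quad FL_3=2L_2+L_4,\quad FL_4=L_3.$$
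This matrix is irreducible. Its characteristic polynomial is $y^4-4y^2+1$, the
minimal polynomial of $2\cos(\pi/12)$, which divides $U_{11}$. So $\cM(F_4)$ is
an indecomposable module category over $\cC$. The subcategory from Lemma
\ref{csz} contains $L_3$, $FL_3$ and $F^2L_3$. Every indecomposable projective
object is a summand of one of these, so this subcategory is all of $\cM(F_4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\em (i)}]
We argue as in \cite{EO}. Since $\cC$ is semisimple, so is any indecomposable
exact module category. Its graph is connected and has norm $x$, so it is an ADET
diagram with Coxeter number $h=\ell$. Types $D$ and $E$ are covered by
Proposition \ref{de}. In types $A$ and $T$ let $N$ be an end vertex, chosen
farthest from the loop in type $T$. Then all $V_jN$ are simple, and $V_jN\cong N$
exactly when $j=0$, or when the type is $T$ and $j=\ell-2$. So $\iEnd(N)$ is
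$\be$ in type $A$ and $\BA$ in type $T$.
\end{proof}

The category $\cC$ has $h-h_{n-1}$ simple objects. The simple objects of
$\cC_\BA$ are the modules $S\otimes\BA=S\oplus\chi S$ with $S$ simple, so there
are half as many. One checks that for given $p$ and $h$ the categories in Theorem
\ref{main} have different numbers of simple objects.

It remains to prove that the list (ii) is complete. We use induction on $n$, for
all $q$ at once. {\em Until the end of \S\ref{chains} we assume that $n\ge2$ and
that $\cM$ is an indecomposable exact module category over $\cC$.} Note that
$h\ge2\ell$, so
$$1=\qn1<\qn2<\dots<\qn\ell.$$

\subsection{Reflections}
For $b\ge0$ and $0\le r<\ell$ we have, in $\Gr(\cC)$,
\begin{equation}\label{cheb}
U_{b\ell+r-1}([V])=[V_{r-1}]\,U_b([W])+[V_{\ell-r-1}]\,U_{b-1}([W]).
\end{equation}
Indeed, by \eqref{cg} and \eqref{frob} both sides are polynomials in $[V]$. The
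substitution $[V]=2\cos\tau$ gives $[W]=2\cos\ell\tau$ and turns \eqref{cheb}
into the identity
$$\sin((b\ell+r)\tau)\sin(\ell\tau)=\sin(r\tau)\sin((b+1)\ell\tau)
+\sin((\ell-r)\tau)\sin(b\ell\tau).$$
It follows that $U_j([V])$ is the class of a nonzero object for $0\le j\le h-2$.
This is clear for $n=1$. In general the class is effective by induction on $n$,
using \eqref{cheb} and $U_{m-1}([W])=0$, and it is nonzero since $\qn{j+1}>0$.
Applied to $\cD$, this says that $U_b([W])$ is the class of a nonzero object for
$0\le b\le m-2$.

The next statement is the key step of the proof.

\begin{proposition}\label{edge}
Let $L,L'\in\cM$ be simple objects with $\Hom(VL,L')\ne0$. Then there are
$N\in\cM$ and $1\le a\le\ell-1$ such that $L$ and $L'$ are isomorphic, in some
order, to $V_{a-1}N$ and $V_aN$. Moreover, $V_jN$ is simple for all $0\le j\le a$.
\end{proposition}

\begin{proof}
In steps 1)--3) we assume that $d(L)\le d(L')$.

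1) Put $M_0=L'$, $M_1=L$, and choose a nonzero map $f_0:VM_1\to M_0$. Given
$f_j:VM_{j+1}\to M_j$, let $M_{j+2}$ be its kernel, and let
$f_{j+1}:VM_{j+2}\to M_{j+1}$ be adjoint to the inclusion
$M_{j+2}\subset VM_{j+1}$. Write $d_j=d(M_j)$. We claim that $f_i$ is surjective
whenever $M_{i+1}\ne0$.

Suppose not, and take the least $i$ for which this fails. The objects
$M_1,\dots,M_{i+1}$ are all nonzero, so $f_0,\dots,f_{i-1}$ are surjective. Hence
$$d_j=xd_{j+1}-d_{j+2}\qquad(0\le j<i).$$
Define subobjects $M'_j\subset M_j$ by $M'_{i+1}=M_{i+1}$ and
$M'_j=f_j(VM'_{j+1})$ for $j=i,\dots,0$, and write $d'_j=d(M'_j)$. Let $j<i$. The
restriction of $f_{j+1}$ to $VM'_{j+2}$ lands in $M'_{j+1}$. By naturality of the
adjunction, the subobject $M'_{j+2}\subset VM_{j+1}$ is contained in $VM'_{j+1}$.
It is killed by $f_j$, so
$$d'_j\le xd'_{j+1}-d'_{j+2}\qquad(0\le j<i).$$
Put $w_j=d'_{j+1}d_j-d'_jd_{j+1}$. The last two formulas give
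$$w_j\ge d'_{j+1}(xd_{j+1}-d_{j+2})-(xd'_{j+1}-d'_{j+2})d_{j+1}=w_{j+1}.$$
Thus $w_0\ge w_i=d_{i+1}(d_i-d'_i)>0$, and in particular $M'_1\ne0$. Since $M_1$
and $M_0$ are simple and $f_0\neq0$, we get $M'_1=M_1$ and $M'_0=M_0$. But then
$w_0=0$. This contradiction proves the claim.

2) A real solution of the recursion $d_j=xd_{j+1}-d_{j+2}$ has the form
$C\sin(j\theta+\varphi)$, so it cannot stay positive. Hence there is a last
$a\ge1$ with $M_a\ne0$. Put $N=M_a$. By 1),
$$[M_{a-j}]=U_j([V])[N],\qquad d_{a-j}=\qn{j+1}\,d(N)\qquad(0\le j\le a).$$
These dimensions are positive, so $a+1<h$. The inequality $d(L)\le d(L')$ now
reads $\qn a\le\qn{a+1}$, that is, $a+1\le(h+1)/2$.

3) Suppose that $a\ge\ell$. One of the numbers $a,a+1$ is not divisible by
$\ell$. Write it as $c=b\ell+r$ with $b\ge1$ and $0<r<\ell$. Since
$c\le(h+1)/2<h-\ell+1$, we have $b\le m-2$. So both terms on the right of
\eqref{cheb} are classes of nonzero objects, and $U_{c-1}([V])[N]$ is the class
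of an object of length at least $2$. This is impossible, as it equals $[L]$ or
$[L']$. Hence $a\le\ell-1$. Then $[L]=[V_{a-1}N]$ and $[L']=[V_aN]$. Since $L$
and $L'$ are simple, $L\cong V_{a-1}N$ and $L'\cong V_aN$.

4) Steps 1)--3) used only that $V$ acts by an exact self-adjoint functor,
together with the function $d$ and the action of $\Gr(\cC)$ on $\Gr(\cM)$. So
they apply to the opposite category of $\cM$ as well. If $d(L)>d(L')$, we apply
them there to a nonzero element of $\Hom(L,VL')$, which is a map $VL'\to L$ in
the opposite category. We obtain $L'\cong V_{a-1}N$ and $L\cong V_aN$.

5) Let $Z$ be simple, and let $Y$ be a simple subobject or quotient of $VZ$. By
adjunction $Z$ is a composition factor of $VY$, so
\begin{equation}\label{half}
d(Y)\ge d(Z)/x>d(Z)/2.
\end{equation}
It follows that a nonzero direct summand $K$ of $VZ$ with $d(K)\le d(Z)$ is
simple. Otherwise we could choose a simple subobject $Y\subset K$ and a simple
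quotient $Y'$ of $K/Y$, and then $d(K)\ge d(Y)+d(Y')>d(Z)$. We apply this to
$Z=V_jN$ and $K=V_{j-1}N$ for $j=a-1,\dots,1$ in turn, and find that all $V_jN$
with $j\le a$ are simple.
\end{proof}

\subsection{The graph of a module category}
Call two simple objects of $\cM$ {\em neighbors} if one of them is a subobject or
a quotient of $V$ times the other. This defines a graph $\Gamma$, which need not
be connected. We call a connected component of $\Gamma$ a {\em chain} if its
vertices are $N,V_1N,\dots,V_{\ell-1}N$ for some $N$, and then we call $N$ its
{\em bottom}.

\begin{proposition}\label{tri}
One of the following holds.

{\em (a)} $\cM\simeq\cM(\Gamma)$, where $\Gamma$ is as in Proposition \ref{de}.

{\em (b)} $p=2$, $h=12$, and $\cM$ has exactly four simple objects $N$, $VN$,
$V_2N$, $WN$. Moreover $VWN\cong V_2N$.

{\em (c)} Every component of $\Gamma$ is a chain.
\end{proposition}

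\begin{proof}
By Proposition \ref{edge}, the ends of any edge are $V_{a-1}N$ and $V_aN$ with
$a\le\ell-1$, and the first has strictly smaller dimension. By \eqref{cg},
$$V(V_{a-1}N)\cong V_{a-2}N\oplus V_aN,$$
where the first summand is simple or zero. So if a vertex $L$ has a neighbor of
larger dimension, then $VL$ is semisimple, and $L$ has exactly one larger and at
most one smaller neighbor.

Fix a component, and let $Z$ be a vertex of maximal dimension in it. Let
$Y_1,\dots,Y_r$ be the distinct neighbors of $Z$; here $r\geq 1$ since $VZ\neq0$.
We have
$$Z\cong V_{a_s}N_s,\qquad Y_s\cong V_{a_s-1}N_s,\qquad 1\le a_s\le\ell-1.$$
By the previous paragraph the component is a star with center $Z$ and arms
$N_s,V_1N_s,\dots,V_{a_s-1}N_s$. Also $\Hom(VZ,Y_s)=\Hom(Z,VY_s)=k$.

Case 1: all $a_s\le\ell-2$. By \eqref{cg} each $Y_s$ is a direct summand of $VZ$.
Hence $VZ=Y_1\oplus\dots\oplus Y_r\oplus K$, where $K$ has no simple quotient and
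so is zero. Thus for every vertex $L$ of the component, $VL$ is a direct sum of
vertices of the component. By (V1), the same is true for $PL$ with $P\in\cC$
projective. Every simple object of $\cM$ is a quotient of some $PL$, since $\cM$
is exact and indecomposable. So every simple object lies in the component and is
projective, and $\cM$ is semisimple.

The star $\Gamma$ has norm $x$, so it is an ADE diagram with Coxeter number $h$.
It is not $A_{h-1}$, since a star with at most two arms has at most
$2\ell-3<h-1$ vertices. So (a) holds, by the uniqueness in Proposition \ref{de}
and Lemma \ref{ext}.

Case 2: $r\ge2$ and some $a_s$, say $a_1$, equals $\ell-1$. Put $N=N_1$ and
normalize $d(N)=1$. By \eqref{frob}, $[VZ]=2[Y_1]+[WN]$. So $Y_2$ occurs in $WN$
with the same multiplicity as in $VZ$. If $a_2=\ell-1$, this multiplicity is at
least $2$, and $2\qn{\ell-1}\le d(WN)<2$, which is false. Hence $a_2\le\ell-2$
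and $\ell\ge3$. If $\ell\ge4$, then \eqref{half} gives
$$d(Y_2)\ge\qn\ell/\qn2\ge\qn4/\qn2=2\cos2\theta>2\cos\ell\theta=d(WN),$$
which is also impossible. So $\ell=3$ and $a_2=1$. Thus $Z\cong VY_2$, and $Y_2$
is a direct summand of $VZ=T(3)N$.

By adjunction, $V$ is both a subobject and a quotient of $T(3)=VV_2$. The
composition $V\to T(3)\to V$ is zero, as $T(3)$ is indecomposable. Hence $VZ$ has
a filtration with successive quotients $Y_1,WN,Y_1$. Since $Y_2\not\cong Y_1$,
the inclusion and the projection of the summand $Y_2$ pass to the middle
quotient. So $WN\cong Y_2\oplus K$ for some $K$. We have $d(WN)=x^3-3x$ and
$d(Y_2)=\qn3/\qn2=x-x^{-1}$, so
$$d(K)=x^3-4x+x^{-1}.$$
This function increases on $[\sqrt3,2]$ and equals $1/2$ at $x=2$. As $h\ge6$, we
get $d(K)<1/2$. On the other hand, $W$ is self-dual and $\FP W<2$. So, as in
\eqref{half}, any simple subobject of $WN$ has dimension greater than $1/2$.
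Therefore $K=0$ and $x^4-4x^2+1=0$. This means that $h=12$, and then $p=2$.

Now $[VZ]=2[VN]+[WN]$ with $WN\cong Y_2$ simple. So the Serre subcategory
generated by $N,VN,V_2N,WN$ is stable under $V$. As in Case 1, it contains all
simple objects, and (b) holds.

A component which falls under neither case has $r=1$ and $a_1=\ell-1$, so it is a
chain.
\end{proof}

\subsection{The case of $F_4$}

\begin{proposition}\label{f4u}
In case {\em (b)} of Proposition \ref{tri} we have $\cM\simeq\cM(F_4)$.
\end{proposition}

\begin{proof}
Denote $N,VN,V_2N,WN$ by $L_1,L_2,L_3,L_4$. We first find the projective objects.
By \eqref{cheb} we have $[\Sigma]=U_5([V])=[V_2W]$, so $V_2W\cong\Sigma$ is
projective. Since $W$ is self-dual, it is a direct summand of $WWW$, and so $L_4$
is a direct summand of $WWL_4$. Also $L_4$ is a direct summand of
$VVL_4\cong VV_2N$. Hence $L_4$ is a direct summand of $WWVV_2N$, which is
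projective. So $L_4$ and $L_3\cong VL_4$ are projective, and therefore injective.

Write $VL_3=L_4\oplus Q_2$. Then $Q_2$ is projective, $[Q_2]=2[L_2]$, and
$\Hom(Q_2,L_2)=\Hom(L_3,VL_2)=k$. Next, $VQ_2=L_3\oplus L_3\oplus Q_1$, where
$Q_1$ is projective, $[Q_1]=2[L_1]$, and $\Hom(Q_1,L_1)=\Hom(Q_2,VL_1)=k$. Thus
$Q_1$ and $Q_2$ are the projective covers of $L_1$ and $L_2$. We conclude that
$\cM=\bigoplus_{i=1}^4\cM_i$ with $L_i\in\cM_i$, where
$\cM_1\simeq\cM_2\simeq\Lambda\md$ and $\cM_3\simeq\cM_4\simeq\Ve$. The component
$F_{ji}$ is zero unless $|i-j|=1$.

The exact functors $F_{21}$ and $F_{12}$ interchange $L_1$ and $L_2$. The units
and counits of their adjunctions are nonzero on these simple objects, so they are
isomorphisms on all objects. We may therefore assume that $F_{21}$ and $F_{12}$
are identity functors and that one of the two adjunctions is trivial. The other
is given by some $u\in\Lambda^\times$, and the two loops are $u$ and $u^{-1}$.
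The main equation at vertex $1$ gives $u=1$. The same argument applies to
$F_{34}$ and $F_{43}$.

The functor $F_{23}$ sends $L_3$ to $Q_2$, so it is induction. We identify its
right adjoint $F_{32}$ with restriction. The remaining adjunction is given by a
Frobenius form $t$ on $\Lambda$. The main equation at vertex $3$ says that
$1+t(1)=1$, so $t(1)=0$. Since $t(z)\ne0$, we can rescale $z$ to get $t(z)=1$.
This is the solution $\cM(F_4)$, and Lemma \ref{ext} completes the proof.
\end{proof}

\subsection{The case of chains}\label{chains}

\begin{proposition}\label{ch}
In case {\em (c)} of Proposition \ref{tri} we have $\cM\simeq\cC$ or
$\cM\simeq\cC_\BA$.
\end{proposition}

\begin{proof}
By \eqref{cg} and \eqref{frob}, $VV_a$ is not simple for $1\le a\le\ell-1$. Hence
a simple object $L$ is the bottom of its chain if and only if $VL$ is simple.

Let $\cE$ be $\cC$ or $\cD$. Call $N\in\cM$ an {\em $\cE$-basic} object if $SN$
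is simple for every simple $S\in\cE$, and if $SN\cong S'N$ for simple $S,S'$
implies that $S'\cong gS$ for an invertible $g$ with $gN\cong N$. Since
$\Gr(\cE)$ is commutative, this property is preserved when $N$ is multiplied by
an invertible object.

1) {\em Every simple object of $\cM$ has the form $SN'$, where $S\in\cD$ is
simple and $N'$ is $\cD$-basic.} The category $\cM$ need not be exact over $\cD$.
But by Lemma \ref{csz}, a given simple object lies in an indecomposable exact
$\cD$-module subcategory closed under subquotients. By the induction assumption
Theorem \ref{main} holds for $\cD=\Ver_m(\sigma)$. The diagrams $D$, $E$, $F_4$
do not occur in it, since their Coxeter numbers are not primes in part (i) and
not prime powers in part (ii). So our subcategory is $\cD$ or $\cD_\BA$, and we
take $N'=\be$ or $N'=\BA$.

2) Let $N$ be a simple object of $\cM$ of minimal dimension. In the expression
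$N=SN'$ from 1) the object $S$ must be invertible, so $N$ is $\cD$-basic. Also
$N$ is the bottom of its chain, so $VN$ is simple. We claim that {\em $VN$ is
$\cD$-basic}.

Write $VN=SN'$ as in 1). By minimality of $d(N)$ we have $\FP S\le x$. By (V2)
and (V3), the number $\FP S$ lies in the field $\mathbb Q(\cos(\pi/m))$, of
degree $\phi(2m)/2$, where $\phi$ is the Euler function. The number $x$ has the
larger degree $\phi(2m\ell)/2$. Hence $\FP S<x$.

The object $S^*N$ is simple, so it equals $V_aN''$, where $N''$ is the bottom of
its chain. By minimality again, $\qn{a+1}\le\FP S<\qn2$, so $a=0$. Thus $VS^*N$
is simple. But it has the same class as $S^*SN'$. So $S^*S$ is simple and $S$ is
invertible, which proves the claim.

3) By 2), $VSN$ is simple for every simple $S\in\cD$. So $SN$ is the bottom of a
chain, and all $V_aSN$ with $0\le a\le\ell-1$ are simple. A vertex of $\Gamma$
determines its chain and its position in that chain. Hence $V_aSN$ determines $a$
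and $SN$. Since $N$ is $\cD$-basic, (V3) shows that {\em $N$ is $\cC$-basic}.

4) Let $B=\iEnd(N)$, and let $G$ be the group of invertible objects $g$ with
$gN\cong N$. Then $B$ contains $\bigoplus_{g\in G}g$. For a simple $X\in\cC$ we
have
$$\Hom(X,\Sigma\otimes B)=\Hom(X,\iHom(N,\Sigma N))=\Hom(XN,\Sigma N).$$
By 3) this space is at most one dimensional, and it vanishes unless
$X\cong g\Sigma$ with $g\in G$. So the socle of $\Sigma\otimes B$ is a sum of at
most $|G|$ objects $g\Sigma$. These are injective, so $\Sigma\otimes B$ is equal
to its socle. Hence $\FP B\le|G|$ and $B=\bigoplus_{g\in G}g$.

If $G$ is trivial, then $\cM\simeq\cC$. Otherwise $p$ is odd and
$B=\be\oplus\chi$. The product $\chi\chi\to\be$ corresponds to the composition of
isomorphisms $\chi\chi N\to\chi N\to N$, so it is nonzero. By \S\ref{ver},
condition \eqref{sign} holds and $B\cong\BA$.
\end{proof}

Propositions \ref{tri}, \ref{f4u} and \ref{ch} complete the induction. Theorem
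\ref{main} is proved, and with it Theorem \ref{rep}.

\subsection{Simple algebras}
Let $q=1$ and $p>0$. For odd $p$ we have
$\Ver_{p^n}=\Ver_{p^n}^+\boxtimes\mathrm{sVec}$, see \cite[Theorem 1.3]{BEO}.
Here $\chi$ is the odd line, and $\BA$ is the Clifford algebra with one odd
generator. The following statement is known for $n=1$, compare \cite{E}.

\begin{corollary}
Every simple algebra in $\Ver_{p^n}$ is isomorphic to $X\otimes X^*$ or, if $p$
is odd, to $X\otimes\BA\otimes X^*$, for some object $X$.
\end{corollary}

\begin{proof}
Let $B$ be a simple algebra in $\cC=\Ver_{p^n}$. By \cite{CSZ} the category
$\cC_B$ is exact, and it is indecomposable. By Theorem \ref{main},
$B\cong\iEnd(M)$ for an object $M$ of $\cC$ or of $\cC_\BA$. In the first case
$B\cong M\otimes M^*$. In the second case $M\cong X\otimes\BA$, where $X$ is the
component of $M$ in $\Ver^+_{p^n}$, and so $B\cong X\otimes\BA\otimes X^*$.
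\end{proof}

\begin{remark}
Theorem \ref{rep}, like the main theorem of \cite{EO}, describes module
categories by an equation and does not list them. One cannot expect a list, even
for exact module categories. For example, let $p=0$ and let $q\ne\pm1$ be a root
of unity. Let $B$ be an algebra with a symmetric Frobenius form $t$ such that
$t(1)=0$. Every finite dimensional algebra $R$ is a quotient of such an algebra,
namely of the trivial extension $R\oplus R^*$. The functor $B\otimes_k-$ on
$B\md$ is self-adjoint, and its loop is a multiple of $t(1)$, hence zero. So
$$F=(V\boxtimes\id)\oplus(\id\boxtimes(B\otimes_k-))$$
solves the main equation on $\Ver_\ell(q)\boxtimes B\md$. It at least doubles
lengths, so by Theorem \ref{rep} it defines a $\tilde\cC_q$-module category.
Modulo projective bimodules $F$ is equal to $V\boxtimes\id$. Hence $St_1$ acts by
a projective bimodule, and this module category is exact.
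\end{remark}

\end{document}
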